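\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conj}{Conjecture}

\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\Z{\mathbb Z}
\def\e{\mathbf e}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\title{\bf On Gauss sums and the best constant in Stechkin's inequality for each degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(n)$ be the least constant such that
$$
\biggl|\sum_{x\bmod q}\e(ax^n/q)\biggr|\le A(n)\,q^{1-1/n}
$$
whenever $q\ge2$ and $\gcd(a,q)=1$. Banks and Shparlinski showed that the largest
of these constants is $A(6)=4.709236\ldots$, and they tabulated $A(n)$ for
$n\le40$. We evaluate $A(n)$ for every $n>40$, as an explicit product over the
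primes $p$ such that $p-1$ divides $4n$ or $6n$. It follows that $A(n)=1$ for
almost all $n$, and that
$$
\sum_{2\le n\le N}\bigl(A(n)-1\bigr)
=\tfrac7{12}(\log N)^2+\tfrac{23}6\log N\log\log N+O(\log N).
$$
This proves both conjectures of Banks and Shparlinski. The proof of the product
formula is elementary and needs no computer.
\end{abstract}

\section{Introduction}

For integers $n,q\ge2$ and $a$, consider the Gauss sum
$$
S_n(a,q):=\sum_{x\bmod q}\e(ax^n/q),\qquad \e(u):=\exp(2\pi iu),
$$
and put
$$
G_n(q):=\max_{\gcd(a,q)=1}|S_n(a,q)|,\qquad
A(n):=\sup_{q\ge2}\,G_n(q)/q^{1-1/n}.
$$
Stechkin~\cite{Ste} conjectured that $A(n)$ is bounded. This was confirmed by
Shparlinski~\cite{Shp}, who showed that $A(n)\to1$. With the help of the estimates
of Heath-Brown and Konyagin~\cite{HBK}, Konyagin and
Shparlinski~\cite[Theorem~6.7]{KoSh} obtained
\begin{equation}\label{eq:KSup}
A(n)=1+O\bigl(n^{-1}\tau(n)\log n\bigr),
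\end{equation}
where $\tau$ is the divisor function. They also found infinitely many $n$ with
\begin{equation}\label{eq:KSlow}
A(n)>1+n^{-1}\exp\Bigl(\frac{0.43\log n}{\log\log n}\Bigr).
\end{equation}

Banks and Shparlinski~\cite{BS} combined the explicit bounds of Cochrane and
Pinner~\cite{CP} with an extensive computation to prove that
\begin{equation}\label{eq:BS}
A(n)<A(6)=4.709236\ldots\qquad(n\ne6).
\end{equation}
They computed $A(n)$ for $n\le40$ and made two conjectures. The first is that
$A(n)=1$ for infinitely many $n$. The second is that
$$
E(N):=\sum_{n=2}^N\bigl(A(n)-1\bigr)=(\log N)^{c+o(1)}
$$
for some $c\in(1,3)$. They showed that $\log N\ll E(N)\ll(\log N)^3$, and their
data pointed to a value of $c$ near $1.76$.

Here we replace the inequality~\eqref{eq:BS} by an exact formula, valid for every
$n$ beyond their table. For a prime $p$, let $v_p$ be the $p$-adic valuation, and
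put
$$
t:=\frac{p-1}{\gcd(n,p-1)},\qquad
q_p:=\begin{cases}2^{v_2(n)+2}&\text{if $p=2$ and $n$ is even},\\
p^{v_p(n)+1}&\text{otherwise}.\end{cases}
$$
Let $\cP(n)$ be the set of primes for which $t\in\{1,2,3,4,6\}$. Equivalently,
$p-1$ divides $4n$ or $6n$. For a power $q$ of such a prime we define
$$
\cA(q):=\begin{cases}
\{1\}&\text{if }t\in\{1,2\},\\
\{x,\ (x+y)/2\}&\text{if }t=4,\text{ where }q=x^2+y^2,\\
\{x,\ (x-y)/3\}&\text{if }t\in\{3,6\},\text{ where }q=x^2+xy+y^2.
\end{cases}
$$
Here $x$ and $y$ are coprime integers, and the fractions are taken modulo $q$.

\begin{theorem}\label{thm:main}
For every $n>40$ we have
\begin{equation}\label{eq:main}
A(n)=\prod_{p\in\cP(n)}\max\biggl\{1,\ \max_{a\in\cA(q_p)}\frac{q_p^{1/n}}p\,
\biggl|1+\frac{p-1}t\sum_{\gamma\in\Gamma}\e(a\gamma/q_p)\biggr|\biggr\},
\end{equation}
where $\Gamma$ is the subgroup of order $t$ in $(\Z/q_p\Z)^*$.
\end{theorem}

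Each sum over $\Gamma$ has at most six terms. Together with the table in~\cite{BS},
the theorem gives the best constant in every degree.

In \S\ref{sec:further} we deduce both conjectures in stronger forms. The constant
$4.709236\ldots$ can be replaced by $1$ for almost all $n$, and we find the order of
magnitude of the number of exceptions (Theorem~\ref{thm:one}). The second conjecture
holds with $c=2$, and $E(N)$ has a two-term asymptotic formula
(Theorem~\ref{thm:mean}). We also raise the constant $0.43$ in~\eqref{eq:KSlow} to
$0.466$, and we show that finding its best value is equivalent to an open problem
of Adleman, Pomerance and Rumely (Theorem~\ref{thm:max}).

The main task is to show that primes with $\varphi(t)\ge4$ contribute nothing to
$A(n)$. The closest earlier results are in~\cite[Chapter~6]{KoSh} and~\cite{BS}.
The latter paper discards the primes $p\nmid n$ with $t\ge173$ when $n\ge2000$.
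Both works absorb the primes dividing $n$ into a factor $n^{3/n}$, and so cannot
detect the value $A(n)=1$. We treat all prime powers together, using two estimates.

The first is a lower bound for the mean square distance of a coset of $\Gamma$ from
a given point. This approach to Gauss sums is due to Konyagin~\cite{Kon}; see
also~\cite[Chapter~4]{KoSh}. We obtain the required constants from the resultant
with a product of cyclotomic polynomials adapted to the coset. The second estimate
bounds $t$ by Parseval's identity, and it takes the place of Stepanov's method. It
uses the symmetry under $\pm\Gamma$, as in Montgomery, Vaughan and
Wooley~\cite{MVW}, and the fact that sums of frequencies with large Fourier
coefficients again have large coefficients, an idea that goes back to Yudin
(compare~\cite{KL}). The plane lattices that we use for $t\in\{3,4,6\}$ also occur
in work of Cipra, Cochrane and Pinner~\cite{CCP} on Waring's problem modulo $p$.

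\section{Proof of Theorem~\ref{thm:main}}

\subsection{Theoretical results}

Throughout, $n>40$, the letter $p$ denotes a prime, and $\|u\|$ is the distance
from $u$ to the nearest integer. We write $\kappa(q):=G_n(q)/q$. The first lemma is
standard (compare~\cite[Chapter~6]{KoSh}).

\begin{lemma}\label{lem:local}
Let $q$ be a power of $p$ with $p\le q\le q_p$, and let $\Gamma$ be the subgroup of
order $t$ in $(\Z/q\Z)^*$. For every integer $b$,
\begin{equation}\label{eq:eta}
\frac{S_n(b,q)}q=\frac1p+\frac{p-1}p\,\eta(b),\qquad
\eta(b):=\frac1t\sum_{\gamma\in\Gamma}\e(b\gamma/q).
\end{equation}
Moreover,
\begin{equation}\label{eq:prod}
A(n)=\prod_p\max\Bigl\{1,\ \max_{p\le p^m\le q_p}\kappa(p^m)\,p^{m/n}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $q_p<p^n$. Modulo $q$, the $n$-th power of a multiple of $p$ therefore
vanishes, while the $n$-th powers of the units cover $\Gamma$ uniformly. This
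gives~\eqref{eq:eta}.

If $p^m>q_p$, the group of $n$-th powers of units modulo $p^m$ contains every
residue congruent to $1$ modulo $p^{m-1}$. Hence the units contribute nothing to
$S_n(a,p^m)$ when $p\nmid a$. What remains is $p^{m-1}$ if $m\le n$, and
$p^{n-1}S_n(a,p^{m-n})$ if $m>n$. In the first case $\kappa(p^m)p^{m/n}\le1$, with
equality for $m=n$. In the second case this quantity is unchanged when $m$ is
replaced by $m-n$. Since $G_n$ is multiplicative, \eqref{eq:prod} follows.
\end{proof}

From now on $q$, $\Gamma$ and $\eta$ are as in Lemma~\ref{lem:local}, and $a$ is
prime to $p$. We begin with the primes that appear in~\eqref{eq:main}.

\begin{proposition}\label{prop:small}
Let $p\in\cP(n)$.
\begin{enumerate}
\item[\rm(i)] $\kappa(q)$ is a nondecreasing function of $q$ in the range
$p\le q\le q_p$.
\item[\rm(ii)] If $t\ge3$ and $q\le31$, then $\kappa(q)\le0.9$. In all other cases
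the maximum defining $G_n(q)$ is attained at some $a\in\cA(q)$.
\item[\rm(iii)] We have $1-\kappa(q)\asymp1/Y$, where $Y:=pq^2$ if $t=1$, $Y:=q^2$
if $t=2$, and $Y:=q$ otherwise. For $t=2$, $4$ and $6$, the quantity $1-\kappa(q)$
is at most $2\pi^2/q^2$, $\pi^2/q$ and $4\pi^2/(3q)$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
If $t=1$, the maximum is attained at $a=1$, and
$$
\kappa(q)^2=1-4(p-1)p^{-2}\sin^2(\pi/q).
$$
If $t=2$, then $\eta(a)$ lies between $-\cos(\pi/q)$ and $\eta(1)=\cos(2\pi/q)$. We
have $(p-1)(\cos(\pi/q)-\cos(2\pi/q))\le2$. Indeed, equality holds for $q=3,5$, and
for $q\ge7$ the left side is at most $3\pi^2(q-1)/(2q^2)$. So $a=1$ is again
extremal, and
$$
\kappa(q)=1-2(1-1/p)\sin^2(\pi/q).
$$
All the assertions follow in these two cases.

Let $t=4$. Then $\Gamma=\{\pm1,\pm\iota\}$, where $\iota\equiv y/x\pmod q$. The
lattice $\cL$ of vectors $z\in\Z^2$ with $z_2\equiv\iota z_1\pmod q$ has the
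orthogonal basis $(x,y)$, $(-y,x)$. Its nonzero vectors therefore have $|z|^2=q$,
$|z|^2=2q$ or $|z|^2\ge4q$. The first two cases occur for the rotations of $(x,y)$
and of $(x+y,y-x)$ by multiples of $\pi/2$. Put
$g(u):=\sin^2\pi u_1+\sin^2\pi u_2$. Then
$$
1-\eta(a)=g(z/q),\qquad 1+\eta(a)=g(z'/2q),
$$
where $z\equiv(a,\iota a)\pmod q$ has coordinates in $(-q/2,q/2)$, and
$z'\equiv(2a,2\iota a)\pmod q$ has odd coordinates in $(-q,q)$. Both vectors lie in
$\cL$, and $|z'|^2$ is even. Thus $|z/q|^2$ equals $1/q$ if $a\in x\Gamma$, and is
at least twice as large otherwise. Likewise $|z'/2q|^2$ equals $1/(2q)$ if
$2a\in(x+y)\Gamma$, and is at least twice as large otherwise.

For $u\in[-\frac12,\frac12]^2$ and $0\le X\le\pi^2|u|^2$ we have
\begin{equation}\label{eq:g}
X-X^2/3\le g(u)\le\pi^2|u|^2.
\end{equation}
For the lower bound, shrink $u$ until $\pi^2|u|^2=X$ and use
$\sin^2w\ge w^2-w^4/3$. Now $2X-4X^2/3\ge X$ for $X\le3/4$. Hence, if $q>31$, the
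real number $\eta(a)$ is largest at $a=x$ and smallest at $a=(x+y)/2$. One of these
two values maximizes $|S_n(a,q)|$. For every $q$ we have $1-\eta(x)\le\pi^2/q$.
Taking $X=\pi^2/(2q)$ in~\eqref{eq:g}, we also obtain
\begin{equation}\label{eq:gap}
1-|\eta(a)|\ge2/q,\qquad\text{and}\qquad 1-|\eta(a)|>1/8\quad\text{if }q\le31.
\end{equation}

Let $t\in\{3,6\}$. Then $\omega\equiv y/x\pmod q$ has order three. Put
$$
F(a):=\tfrac13\bigl(\e(a/q)+\e(a\omega/q)+\e(a\omega^2/q)\bigr),
$$
so that $\eta=F$ if $t=3$, and $\eta=\Re F$ if $t=6$. Let $z_1,z_2,z_3$ be the
residues of $b,b\omega,b\omega^2$ in $(-q/2,q/2)$, where $b:=(1-\omega)a$. Then
$$
|F(a)|^2=1-\frac49\sum_{j=1}^3\sin^2(\pi z_j/q).
$$
If $z_1+z_2+z_3\ne0$, the numbers $\pi|z_j|/q$ are the angles of an acute triangle,
and the last sum exceeds $2$. Otherwise $z$ lies in the lattice of integer vectors
with coordinate sum zero and $z_2\equiv\omega z_1\pmod q$. This lattice is
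hexagonal, and is spanned by the cyclic shifts of $(x,y,-x-y)$. So $|z|^2=2q$,
$|z|^2=6q$ or $|z|^2\ge8q$. In the first case $b\in\pm x\langle\omega\rangle$, and
since $(1-\omega)^2\equiv-3\omega$ this means that
$3a\in\pm(x-y)\langle\omega\rangle$. In the second case
$b\in\pm(1-\omega)x\langle\omega\rangle$, that is, $a\in\pm x\langle\omega\rangle$.

We now shrink $z$ as before, noting that $\sum z_j^4=\frac12|z|^4$ when
$\sum z_j=0$. As $X-X^2/6<2$ for all $X$, we find in every case that
\begin{equation}\label{eq:F}
|F(a)|^2\le1-\tfrac49\bigl(X-X^2/6\bigr).
\end{equation}
This holds with $X=2\pi^2/q$ for all $a$, which gives~\eqref{eq:gap} again because
$1-|F|\ge\frac12(1-|F|^2)$. It holds with $X=8\pi^2/q$ if
$a\notin\pm\cA(q)\langle\omega\rangle$. On the other hand,
$$
\Re F(x)\ge1-\frac{4\pi^2}{3q}.
$$
For $X=8\pi^2/q$ the right side is $1-X/6$. If $q\ge37$, then $X<12/5$, and the
right side of~\eqref{eq:F} is at most $(1-X/6)^2$. Hence
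$|S_n(a,q)|\le|S_n(x,q)|$ for $a\notin\pm\cA(q)\langle\omega\rangle$.

Assertions (ii) and (iii) for $t\ge3$ now follow from~\eqref{eq:eta},
\eqref{eq:gap} and the lower bounds for $\Re\,\eta(x)$. For (i), note that $p\ge5$
if $t=4$, and $p\ge7$ if $t\in\{3,6\}$. Since $\pi^2/5$ and $4\pi^2/21$ are less
than $2$, we have, when $pq\le q_p$,
$$
1-\kappa(pq)\le\frac{p-1}p\cdot\frac2q\le1-\kappa(q).\qedhere
$$
\end{proof}

For the next three lemmas we assume that $t\ge3$, so that $p$ is odd. Put
$$
\beta:=\frac p{p-1},\qquad
T:=\begin{cases}t/2&\text{if $t$ is even},\\ t&\text{if $t$ is odd},\end{cases}
\qquad
c_t:=\begin{cases}2&\text{if $t$ is even},\\ \sqrt{3t}&\text{if $t$ is odd}.\end{cases}
$$
The group $\pm\Gamma$ has order $2T$, which divides $p-1$. Also
$D:=\varphi(q)/t$ divides $n$. Therefore
\begin{equation}\label{eq:q}
\beta\le1+\frac1{2T},\qquad q\le\beta tn\le(2T+1)n.
\end{equation}
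Define
$$
\mu:=\min_{a,\theta}\ \frac1t\sum_{\gamma\in\Gamma}
\Bigl\|\frac{a\gamma}q-\theta\Bigr\|^2,\qquad
\delta:=1-\max_a|\eta(a)|,
$$
where $\theta$ runs over all real numbers if $t$ is odd, and over $\frac12\Z$ if
$t$ is even. By~\eqref{eq:eta},
\begin{equation}\label{eq:delta}
\delta\le\beta\bigl(1-\kappa(q)\bigr).
\end{equation}
Let $\Phi_t$ be the $t$-th cyclotomic polynomial, and put
$\Delta_t:=|\disc\Phi_t|\,\Phi_t(1)$.

\begin{lemma}\label{lem:res}
There is an integer $r$ with $\varphi(t)\le r\le\min\{T,t-1\}$ such that
\begin{equation}\label{eq:mu}
\mu\ge r^{-1}(c_tq)^{-2/r}.
\end{equation}
If $r=\varphi(t)$, then also
\begin{equation}\label{eq:mu*}
\mu\ge r(\Delta_tq)^{-2/r}.
\end{equation}
\end{lemma}

\begin{proof}
Take $a$ and $\theta$ attaining the minimum, and let $h$ generate $\Gamma$. For
$0\le j<t$ choose integers $b_j\equiv ah^j\pmod q$ with
$|b_j/q-\theta|=\|ah^j/q-\theta\|$. If $t$ is even, then $h^{t/2}\equiv-1$, and we
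can arrange that $b_{j+t/2}=2\theta q-b_j$. Put
$$
W(X):=\sum_{j=0}^{t-1}b_jX^j,\qquad
P(X):=\prod_{\substack{\zeta^t=1,\ \zeta\ne1\\ W(\zeta)\ne0}}(X-\zeta),\qquad
r:=\deg P.
$$
Then $P$ is a product of distinct cyclotomic polynomials, and $r\le t-1$. If $t$ is
even, then $W(\zeta)=0$ whenever $\zeta^{t/2}=1$ and $\zeta\ne1$. In that case $P$
divides $X^{t/2}+1$, so $r\le T$ and $P(1)\le2$.

The $t$-th roots of unity $\xi$ in the ring of $p$-adic integers reduce modulo $q$
to the elements of $\Gamma$, and they are distinct modulo $p$. Summing a geometric
progression, we see that $W(\xi)\equiv at\pmod q$ if $\xi\equiv h^{-1}$, and that
$W(\xi)\equiv0\pmod q$ for all other $\xi$. The first congruence shows that
$\Phi_t\nmid W$. Hence $\Phi_t\mid P$ and $r\ge\varphi(t)$. The second shows that
$q^{r-1}$ divides the nonzero integer $\Res(P,W)$.

Write $X^t-1=(X-1)PV$. The monic polynomial $V$ divides $W$ in $\Z[X]$. At a root
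$\zeta$ of $P$ we have $|\zeta-1|\,|P'(\zeta)V(\zeta)|=t$, and so
$$
|\Res(P,V)|=t^r/\Delta,\qquad \Delta:=|\disc P|\,P(1).
$$
This integer divides $\Res(P,W)$ and is prime to $p$. Consequently
$$
\prod_{P(\zeta)=0}|W(\zeta)|\ge t^rq^{r-1}/\Delta.
$$
For $\zeta^t=1$ and $\zeta\ne1$ we have $W(\zeta)/q=\sum_j(b_j/q-\theta)\zeta^j$.
Parseval's identity and the inequality of arithmetic and geometric means now give
$$
\mu\ge\frac1{t^2q^2}\sum_{P(\zeta)=0}|W(\zeta)|^2\ge r(\Delta q)^{-2/r}.
$$
If $r=\varphi(t)$, then $P=\Phi_t$, and this is~\eqref{eq:mu*}.

It remains to show that $\Delta\le c_tr^r$. Hadamard's inequality for the
Vandermonde determinant gives $|\disc P|\le r^r$, which suffices for even $t$.
Applied to $(X-1)P$, it gives $|\disc P|\,P(1)^2\le(r+1)^{r+1}$. Therefore
$\Delta^2\le r^r(r+1)^{r+1}\le3t\,r^{2r}$.
\end{proof}

\begin{lemma}\label{lem:cos}
We have $\delta\ge10\mu$. If $T\delta\le1$, then $\delta\ge16\mu$.
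\end{lemma}

\begin{proof}
For all real $u$,
\begin{equation}\label{eq:cos}
1-\cos2\pi u\ge8\|u\|^2+2\|2u\|^2.
\end{equation}
On $[0,\frac14]$ the right side is $16u^2$, and the inequality follows from
$\sin\pi u\ge2\sqrt2\,u$. On $[\frac14,\frac12]$ the left side is concave, the right
side is convex, and they agree at the endpoints.

Choose $a$ and $\theta$ with $\eta(a)=(1-\delta)\e(\theta)$. If $t$ is even, then
$\eta(a)$ is real and we may take $\theta\in\frac12\Z$. With
$u_\gamma:=a\gamma/q-\theta$ we have
$$
t\delta=\sum_{\gamma\in\Gamma}(1-\cos2\pi u_\gamma).
$$
The first assertion follows from~\eqref{eq:cos} and the definition of $\mu$, applied
to $(a,\theta)$ and $(2a,2\theta)$. For even $t$ the terms with $\gamma$ and
$-\gamma$ are equal, so for either parity each term is at most $T\delta$. If
$T\delta\le1$, then $\|u_\gamma\|\le\frac14$ for all $\gamma$, and each term is at
least $16\|u_\gamma\|^2$.
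\end{proof}

\begin{lemma}\label{lem:pars}
Suppose that $\kappa(q)=\cos\vartheta$ with $0<\vartheta<\pi/2$. Then
$$
2TC\le n-1,\qquad\text{where}\quad
C:=\sum_{1\le j\le\pi/(2\vartheta)}\cos^2j\vartheta.
$$
\end{lemma}

\begin{proof}
Put $f(b):=|S_n(b,q)|/q$. Counting the solutions of $x^n\equiv y^n\pmod q$ and using
$q/p\le D$, we get
\begin{equation}\label{eq:pars}
\sum_{b=1}^{q-1}f(b)^2=\frac{(q/p)^2+tD^2}q-1=\frac q{p^2}+\frac{p-1}pD-1\le D-1.
\end{equation}
The number $\arccos f(b-b')$ is the angle between the complex lines spanned by the
vectors $(\e(bx^n/q))_x$ and $(\e(b'x^n/q))_x$. This angle satisfies the triangle
inequality, so $\arccos f$ is subadditive. It is also constant on the orbits of
$\pm\Gamma$. There are $M:=(q-1)/(2T)$ nonzero orbits, each with $2T$ elements.

Choose $a$ with $f(a)=\kappa(q)$, and let $B_j$ be the set of sums of at most $j$
elements of $\pm a\Gamma$. Each $B_j$ is a union of orbits. Since $a$ generates
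$\Z/q\Z$, the sets $B_j$ increase strictly until they fill $\Z/q\Z$. We can
therefore list the nonzero orbits so that the $j$-th lies in $B_j$. On that orbit
$f\ge\cos j\vartheta$, provided that $j\vartheta\le\pi/2$.

If $(M+1)\vartheta\le\pi/2$, then pairing $j$ with $M+1-j$ shows that the sum
in~\eqref{eq:pars} is at least $(q-1)/2$. This is impossible, as $D\le(q-1)/t$. So
every index $j\le\pi/(2\vartheta)$ occurs in the list, and $2TC\le D-1\le n-1$.
\end{proof}

\subsection{Numerical estimates}

\begin{proposition}\label{prop:large}
If $n>40$, $p\notin\cP(n)$ and $q$ is a power of $p$ with $p\le q\le q_p$, then
$G_n(q)\le q^{1-1/n}$.
\end{proposition}

\begin{proof}
Here $\varphi(t)\ge4$. Write $\kappa:=\kappa(q)$ and $\lambda:=(\log q)/n$, and
suppose on the contrary that $\kappa>e^{-\lambda}$. By~\eqref{eq:delta},
\begin{equation}\label{eq:contra}
\delta<\beta(1-e^{-\lambda})<\beta\lambda.
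\end{equation}
For fixed $Z$, the logarithm of $r^{-1}Z^{-2/r}$ is a concave function of $1/r$.
Hence, on any interval of values of $r$, this expression is smallest at an endpoint.
We use this in both of the following cases.

\medskip
\noindent\emph{Case 1: $T\ge31$.} Let $\vartheta$ and $C$ be as in
Lemma~\ref{lem:pars}. Since $C\ge\kappa^2$, that lemma and~\eqref{eq:q} give
$q\kappa^2\le n^2$. Thus $q^{1-2/n}<n^2$, and so
$$
\kappa^2>\exp\Bigl(-\frac{4\log n}{n-2}\Bigr).
$$
The right side increases with $n$, and $C\ge\kappa^2+(2\kappa^2-1)^2$ when
$\kappa^2\ge\frac12$. We combine these bounds with $n\ge62C+1$. From $n\ge41$ we get
$\kappa^2>0.683$ and $C>0.816$, whence $n\ge52$. Then $\kappa^2>0.7289$ and
$C>0.938$, whence $n\ge60$. Then $\kappa^2>\frac34$ and $C>1$. It follows that
$$
n\ge2T+1\ge63,\qquad q\le n^2,\qquad \lambda\le\Lambda:=\frac{2\log n}n.
$$

Next we show that $C\ge\frac15\log n$. For $n\le148$ this follows from $C>1$. For
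larger $n$, the inequality $\cos\vartheta\le e^{-\vartheta^2/2}$ gives
$\vartheta\le\sqrt{2\Lambda}$, and comparison with an integral gives
$$
C\ge\frac\pi{4\vartheta}-1\ge\frac\pi8\sqrt{\frac n{\log n}}-1\ge\frac{\log n}5.
$$
Hence $T\le n/(2C)\le5/\Lambda$.

Since $T\ge31$, we have $\varphi(t)\ge16$. Also $c_tq\le n^{5/2}$. This is clear
for even $t$, and for odd $t$ it follows from $q\le(T+\frac12)n\le n^2/2$ and
$T<n/2$. By Lemmas~\ref{lem:res} and~\ref{lem:cos}, $\delta\ge10r^{-1}n^{-5/r}$ for
some $r\in[16,5/\Lambda]$. Therefore
$$
\frac\delta\Lambda\ge\min\biggl\{\frac{5n^{11/16}}{16\log n},\
2\exp\Bigl(-\frac{2(\log n)^2}n\Bigr)\biggr\}.
$$
Both expressions increase for $n\ge63$, and at $n=63$ they exceed $1.3$ and $1.15$,
respectively. As $\beta\le63/62$, this contradicts~\eqref{eq:contra}.

\medskip
\noindent\emph{Case 2: $T\le30$.} The possible values of $t$ are listed in
Table~\ref{tab:check}. In each row, \eqref{eq:q} and the congruence
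$p\equiv1\pmod{2T}$ show that $\beta\le\beta_0$ and $q\le Qn/41$. The entry $R$ is
an upper bound for $\beta_0(1-Q^{-1/41})$. The entry $\mu_0$ is a lower bound for
the estimates of Lemma~\ref{lem:res}, with $Q$ in place of $q$, over all the listed
values of $t$ and $r$. For a starred value of $r$ we use~\eqref{eq:mu*}, with
$$
\begin{array}{c|cccccccc}
t&5&8&10&12&7&9&14&18\\ \hline
\Delta_t&625&512&125&144&7^6&3^{10}&7^5&3^9
\end{array}
$$
For an unstarred range we use~\eqref{eq:mu} at its two endpoints, with the largest
$c_t$ of the row.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$t$&$\beta_0$&$Q$&$R$&$r$&$\mu_0$\\
\hline
$5$&$11/10$&$225.5$&$0.137$&$4^*$&$0.0106$\\
$8$&$17/16$&$348.5$&$0.142$&$4^*$&$0.0094$\\
$10,12$&$11/10$&$533$&$0.157$&$4^*$, $5$--$6$&$0.0122$\\
\hline
$7,9$&$19/18$&$389.5$&$0.143$&$6^*$, $7$--$8$&$0.0162$\\
$14,18$&$19/18$&$779$&$0.159$&$6^*$, $7$--$9$&$0.0174$\\
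$11,13,15$&$23/22$&$635.5$&$0.153$&$8$--$14$&$0.0154$\\
$16$ and $20,22,\ldots,30$&$17/16$&$1271$&$0.171$&$8$--$15$&$0.0175$\\
$17,19,\ldots,29$&$35/34$&$1209.5$&$0.164$&$12$--$28$&$0.0175$\\
$32,34,\ldots,60$&$33/32$&$2501$&$0.180$&$12$--$30$&$0.0188$\\
\hline
\end{tabular}
\caption{The cases with $\varphi(t)\ge4$ and $T\le30$}
\label{tab:check}
\end{table}

The table corresponds to $n=41$. To pass to larger $n$, put
$\lambda_0:=n^{-1}\log(Qn/41)$. For $n\ge41$ we have $\log(Qn/41)>5$ and
$\lambda_0<0.2$, so
$$
\frac{d\log(1-e^{-\lambda_0})}{d\log n}
=-\frac{\lambda_0}{e^{\lambda_0}-1}\Bigl(1-\frac1{\log(Qn/41)}\Bigr)<-\frac12.
$$
Using~\eqref{eq:contra} and the fact that $r\ge4$, we deduce that
$$
\delta<R\sqrt{41/n},\qquad \mu\ge\mu_0\sqrt{41/n}.
$$
In the first three rows $TR<1$ and $16\mu_0>R$. In the other rows $10\mu_0>R$.
Either way Lemma~\ref{lem:cos} is contradicted.
\end{proof}

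We can now prove Theorem~\ref{thm:main}. By Proposition~\ref{prop:large}, each
prime outside $\cP(n)$ contributes the factor $1$ to~\eqref{eq:prod}. For
$p\in\cP(n)$, Proposition~\ref{prop:small}(i) shows that the inner maximum
in~\eqref{eq:prod} is attained at $p^m=q_p$. Hence
\begin{equation}\label{eq:kappa}
A(n)=\prod_{p\in\cP(n)}\max\bigl\{1,\ \kappa(q_p)\,q_p^{1/n}\bigr\}.
\end{equation}
By Proposition~\ref{prop:small}(ii), we may restrict $a$ to $\cA(q_p)$ in the
definition of $\kappa(q_p)$, unless $t\ge3$ and $q_p\le31$. In that case
$\kappa(q_p)q_p^{1/n}\le0.9\cdot31^{1/41}<1$, so the factor equals $1$ whichever $a$
is used. In view of~\eqref{eq:eta}, this proves~\eqref{eq:main}.\qed

\section{Further results and conjectures}\label{sec:further}

We continue to assume that $n>40$. Formula~\eqref{eq:kappa} gives at once
\begin{equation}\label{eq:upper}
A(n)^n\le\prod_{p\in\cP(n)}q_p\le2n\prod_{p\in\cP(n)}p.
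\end{equation}
This recovers~\eqref{eq:BS} for $n>40$. A prime $p>n+1$ in $\cP(n)$ has
$(p-1)/n\in\{\frac65,\frac43,\frac32,2,3,4,6\}$, and
$\prod_{p\le x}p<e^{1.02x}$ by~\cite[Theorem~9]{RS}. So the right side
of~\eqref{eq:upper} is at most $692\,n(n+1)^7e^{1.02(n+1)}$, which is less than
$4.7^n$ for $n\ge82$. For $41\le n\le81$ one checks directly that the right side
of~\eqref{eq:upper} is less than $4^n$.

For finer results we write~\eqref{eq:kappa} as
$$
n\log A(n)=\sum_{p\in\cP(n)}\ell_p(n),\qquad
\ell_p(n):=\max\bigl\{0,\ \log q_p+n\log\kappa(q_p)\bigr\}.
$$
Let $Y$ be as in Proposition~\ref{prop:small}(iii), with $q=q_p$. That result shows
that
\begin{equation}\label{eq:ell}
\ell_p(n)=\log q_p+O(n/Y),\quad\text{and}\quad
\ell_p(n)=0\ \text{ unless }\ n\ll Y\log q_p.
\end{equation}
(If $\kappa(q_p)<\frac12$, then $Y$ and $q_p$ are bounded, and the first estimate is
trivial.) Our next theorem contains~\cite[Conjecture~1]{BS}.

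\begin{theorem}\label{thm:one}
Let $\delta_0:=1-(1+\log\log2)/\log2=0.08607\ldots$. For large $N$,
$$
\#\{2\le n\le N:A(n)\ne1\}\asymp\frac N{(\log N)^{\delta_0}(\log\log N)^{1/2}}.
$$
For a prime $n>40$, we have $A(n)=1$ if and only if $2n+1$, $4n+1$ and $6n+1$ are
all composite.
\end{theorem}

\begin{proof}
Let $H(x,y)$ count the integers up to $x$ that are divisible by $p-1$ for some
prime $p>y$. Ford~\cite[Theorem~1(i)]{Ford} proved that for fixed $c>0$ and
$3\le y\le x^{1-c}$,
$$
H(x,y)\asymp\frac x{(\log y)^{\delta_0}(\log\log y)^{1/2}}.
$$
If $n\le N$ is divisible by $p-1$ with $p>N^{1/2}$, then $t=1$ and $Y>N^{3/2}$, so
$\ell_p(n)>0$ by~\eqref{eq:ell}. This gives the lower bound $H(N,N^{1/2})$.

Conversely, let $N^{1/2}<n\le N$ and $A(n)>1$. By~\eqref{eq:ell}, some
$p\in\cP(n)$ has $n\ll q_p^4$, and so $q_p\gg N^{1/8}$. If $p>N^{0.01}$, then $12n$
is counted by $H(12N,N^{0.01})$. If $p\le N^{0.01}$, then $n$ is divisible by a
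power of $p$ exceeding $N^{0.11}$, and there are at most $N^{0.9}$ such $n$ in all.
This gives the upper bound.

If $n>40$ is prime, then $\cP(n)$ consists of $2,3,5,7$ and the primes among
$2n+1$, $4n+1$, $6n+1$. For $p\le7$ we have $q_p=p$ and $\gcd(n,p-1)=1$, so
$\kappa(p)=0$. For $p=tn+1$ with $t\in\{2,4,6\}$, Proposition~\ref{prop:small}(iii)
gives $\kappa(p)\ge1-2.5/n$. Then $p\,\kappa(p)^n\ge83(1-2.5/41)^{41}>1$.
\end{proof}

The following theorem establishes~\cite[Conjecture~2]{BS} with $c=2$.

\begin{theorem}\label{thm:mean}
For $N\ge3$,
$$
E(N)=\tfrac7{12}(\log N)^2+\tfrac{23}6\log N\log\log N+O(\log N).
$$
\end{theorem}

\begin{proof}
Put $L:=\log N$, which we may assume to be large. By~\eqref{eq:upper} and the
divisor bound, $\log A(n)\ll n^{-2/3}$. Hence
$$
E(N)=\sum_{40<n\le N}\ \sum_{p\in\cP(n)}\frac{\ell_p(n)}n+O(1).
$$
Only primes $p\le6N+1$ occur. If $p\in\cP(n)$ and $v_p(n)=v$, then $n$ is a multiple
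of $p^v(p-1)/\gcd(12,p-1)$. Therefore the sum of $(\log q_p)/n$ over all pairs with
$p\mid n$ is
\begin{equation}\label{eq:pn}
\ll L\sum_p\sum_{v\ge1}\frac{v\log p}{p^{v+1}}\ll L.
\end{equation}
The prime $2$ contributes nothing when $n$ is odd.

Fix $t\in\{1,2,3,4,6\}$ and an odd prime $p\equiv1\pmod t$, and put $d:=(p-1)/t$.
The integers $n$ that give this value of $t$ are those of the form $dk$ with
$\gcd(k,t)=1$. If also $p\nmid n$, then $q_p=p$ and $Y=p^\nu$, where $\nu=3$ for
$t=1$, $\nu=2$ for $t=2$, and $\nu=1$ otherwise.

We replace $\ell_p(n)$ by $\log p$ when $n\le p^\nu\log p$, and by $0$ for larger
$n$. By~\eqref{eq:ell}, this changes the sum over $n$ by $O(p^{-1}\log p)$, and
these errors add up to $O(L)$. By~\eqref{eq:pn}, we may then restore the multiples
of $p$, and also the integers $n\le40$, at a total cost of $O(L)$. With
$Z:=\min\{N,p^\nu\log p\}$, the contribution of the pair $(t,p)$ becomes
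$$
\frac{\log p}d\sum_{\substack{k\le Z/d\\ \gcd(k,t)=1}}\frac1k
=\frac{\varphi(t)\log p}p\,w(\log p)+O\Bigl(\frac{\log p}p\Bigr),
$$
where
$$
w(u):=\max\bigl\{0,\ \min\{L-u,\ (\nu-1)u+\log u\}\bigr\}\qquad(u\ge1).
$$
The function $w$ has maximum and total variation $O(L)$. Mertens' theorem for
progressions gives
$$
\sum_{\substack{p\le x\\ p\equiv1\ (\mathrm{mod}\ t)}}\frac{\varphi(t)\log p}p
=\log x+O(1).
$$
By partial summation, the total contribution of a given $t$ is therefore
\begin{align*}
\int_1^Lw(u)\,du+O(L)
&=\int_0^L\min\{L-u,(\nu-1)u\}\,du+\int_1^{L/\nu}\log u\,du+O(L)\\
&=\frac{\nu-1}{2\nu}L^2+\frac1\nu L\log L+O(L).
\end{align*}
Adding these for $\nu=3,2,1,1,1$, we obtain the coefficients
$\frac13+\frac14=\frac7{12}$ and $\frac13+\frac12+3=\frac{23}6$.
\end{proof}

We turn to the largest values of $A(n)$. Let $\omega^*(n)$ be the number of primes
$p$ with $p-1\mid n$, and put
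$$
c_*:=\limsup_{n\to\infty}\frac{\log\omega^*(n)\,\log\log n}{\log n}.
$$
The divisor bound gives $c_*\le\log2$, and Adleman, Pomerance and Rumely~\cite{APR}
conjectured that equality holds. Fan and Pollack~\cite[Theorem~1.1]{FP} have shown
that $c_*\ge0.6736\log2>0.4669$.

\begin{theorem}\label{thm:max}
With the convention that $\log0=-\infty$, we have
$$
\limsup_{n\to\infty}\frac{\log\bigl(n(A(n)-1)\bigr)\log\log n}{\log n}=c_*.
$$
\end{theorem}

\begin{proof}
By~\eqref{eq:upper}, $A(n)-1\ll n^{-1}\omega^*(12n)\log n$. This gives the upper
bound.

For the lower bound, fix $\eps\in(0,0.001)$. Take a large $n_0$ with
$\omega^*(n_0)\ge n_0^{(c_*-\eps)/M}$, where $M:=\log\log n_0$. Put
$s:=(c_*-2\eps)/M$, and let $n$ be a divisor of $n_0$ that maximizes
$\omega^*(n)n^{-s}$. Then
$$
n\ge\omega^*(n)\ge n^sn_0^{\eps/M}.
$$
In particular $\log n\ge\eps e^M/M$, and $\log\log n\sim M$. We claim that a
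positive proportion of the primes counted by $\omega^*(n)$ exceed $n^{0.34}$.

For a prime $l\mid n$, let $k_l$ be the least integer with $l^{k_l}\ge e^{0.99M}$.
Call $l$ good if $k_l=1$ or $v_l(n)\ge100k_l$. Each remaining prime is less than
$e^{0.99M}$ and has $v_l(n)\log l\le200M$. These primes therefore contribute
$o(\log n)$ to $\log n$. If $l$ is good, the choice of $n$ gives
$$
\omega^*(n/l^{k_l})\le l^{-k_ls}\omega^*(n)\le e^{-0.46}\omega^*(n)<0.64\,\omega^*(n).
$$
So at least $0.36\,\omega^*(n)$ of the primes with $p-1\mid n$ satisfy
$v_l(p-1)>v_l(n)-k_l$, and hence $v_l(p-1)\ge0.99\,v_l(n)$. Summing over good $l$,
we see that the mean of $\log(p-1)$ over the primes with $p-1\mid n$ is at least
$(0.3564-o(1))\log n$. Since $p-1\le n$, at least $0.02\,\omega^*(n)$ of them exceed
$n^{0.34}$, as claimed.

For each such prime $t=1$ and $Y>n^{1.02}$, so $\ell_p(n)\ge1$ by~\eqref{eq:ell}.
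Thus $n(A(n)-1)\ge0.02\,\omega^*(n)\ge0.02\,n^s$. Since $\eps$ is arbitrary, the
theorem follows.
\end{proof}

We do not determine $c_*$, nor the exact range of validity of
Theorem~\ref{thm:main}. Some restriction on $n$ is needed: for $n=5$ the right side
of~\eqref{eq:main} is about $2.33$, whereas $A(5)=2.598\ldots$ by~\cite{BS}. For
$n=6$ and $n=40$ the right side equals $4.709\ldots$ and $1.473\ldots$, in agreement
with the table in~\cite{BS}. We expect the following statement, which
Theorem~\ref{thm:main} reduces to a finite computation.

\begin{conj}
Formula~\eqref{eq:main} holds for every $n\ge6$.
\end{conj}

\end{document}
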